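\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

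\begin{document}

\title[Seminormality under small perturbations]{Seminormality and weak normality under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be an excellent local ring and $f_1,\ldots,f_r$ a filter-regular sequence. We prove that if $R/(f_1,\ldots,f_r)$ is seminormal or weakly normal, then it remains so when the $f_i$ are changed by elements of a sufficiently high power of $\m$. This settles the $\m$-adic stability problem of De Stefani and Smirnov for these two properties over excellent rings, in every characteristic and with no condition on depth or on the residue field. More generally, we show that the dimension of the locus where a complete local ring fails to be seminormal, or weakly normal, cannot increase under a small perturbation that keeps the Hilbert function.
\end{abstract}

\maketitle

\section{Introduction}

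Let $(R,\m)$ be a Noetherian local ring and let $f_1,\ldots,f_r\in\m$. Suppose these elements are known only up to an error of high order, as happens when power series are truncated. One then wants to know which properties of $R/(f_1,\ldots,f_r)$ are shared by all the rings $R/(f_1+\epsilon_1,\ldots,f_r+\epsilon_r)$ with $\epsilon_i\in\m^N$ and $N$ large. For isolated hypersurface singularities Samuel \cite{Sam} showed that the ring itself does not change. For non-isolated singularities it usually does, and each property has to be examined separately.

The numerical side of this problem is well understood. Following work of Srinivas and Trivedi \cite{ST}, Ma, Quy and Smirnov \cite{MQS} proved that small perturbations of a filter-regular sequence keep the Hilbert function. Duarte \cite{DuB,DuL} showed that small perturbations of an arbitrary ideal which keep the Hilbert function also keep any prescribed finite number of Betti numbers, as well as the depth.

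Less is known about classes of singularities. De Stefani and Smirnov \cite{DS} call a property \emph{$\m$-adically stable} if it passes from $R/(f)$ to $R/(f+\epsilon)$ for every nonzerodivisor $f$ and all sufficiently small $\epsilon$, and they raise the problem of deciding which properties are stable. They prove that F-rationality is stable for F-finite rings, while F-purity and strong F-regularity are not. They also show that, under mild axioms, a stable property \emph{deforms}, that is, it passes from $R/(f)$ to $R$. H.~D.~Nguyen, Hop D.~Nguyen and Quy \cite{NNQ} observe that reducedness and normality are not stable for arbitrary Noetherian rings, and prove stability in several cases, among them excellent complete intersections containing $\mathbb Q$.

Here we consider seminormality \cite{Tra,Swa} and weak normality \cite{AB}. For these properties deformation is already a substantial theorem. For seminormality it was a question of Jaffe, answered by Heitmann \cite{Hei}. For weak normality it is due to Bingener and Flenner \cite{BF} in the excellent case and to Murayama \cite{Mur} in general; see also \cite{BEH}. To our knowledge, the corresponding case of the stability problem has remained open.

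\begin{question}\label{question}
Are seminormality and weak normality $\m$-adically stable for excellent local rings?
\end{question}

We show that they are. The result holds for sequences too, which does not follow formally from the case of one element.

\begin{TheoremA}[Corollary \ref{C-sequences}]
Let $(R,\m)$ be an excellent local ring and $f_1,\ldots,f_r\in\m$ a filter-regular sequence such that $R/(f_1,\ldots,f_r)$ is seminormal (resp.\ weakly normal). Then there is $N>0$ such that $R/(f_1+\epsilon_1,\ldots,f_r+\epsilon_r)$ is seminormal (resp.\ weakly normal) for all $\epsilon_1,\ldots,\epsilon_r\in\m^N$.
\end{TheoremA}

By the argument of \cite{DS}, Theorem A contains the excellent case of the deformation theorems just quoted, which we do not use. The only role of the filter-regular sequence is to keep the Hilbert function fixed.

\begin{TheoremB}[Corollary \ref{C-ideals}]
Let $(R,\m)$ be a Noetherian local ring and $I\subseteq\m$ an ideal such that the completion of $R/I$ is seminormal (resp.\ weakly normal). Then there is $N>0$ such that $R/J$ is seminormal (resp.\ weakly normal) whenever $J+\m^N=I+\m^N$ and $R/J$ has the Hilbert function of $R/I$.
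\end{TheoremB}

Both statements come from a semicontinuity theorem which assumes nothing about the singularities and needs no common ambient ring. In particular, the rings being compared may have different characteristics.

\begin{TheoremC}[Theorem \ref{T-main}]
For every complete Noetherian local ring $(A,\m_A)$ there is $N>0$ with the following property. If $(B,\m_B)$ is a complete Noetherian local ring with the Hilbert function of $A$ and $B/\m_B^N\cong A/\m_A^N$, then the non-seminormal locus of $B$ has dimension at most that of the non-seminormal locus of $A$, and is empty if the latter is. The same holds for weak normality.
\end{TheoremC}

The main difficulty lies away from the closed point. A non-maximal prime of the perturbed ring need not correspond to any prime of the original ring, so one cannot localize, and we have no Jacobian criterion for these properties. We argue by contradiction with a sequence of finer and finer perturbations. Generic hyperplane sections reduce us to the case where the property fails along a curve. A second section bounds the multiplicity of that curve, in the spirit of Teissier's semicontinuity of the $\delta$-invariant \cite{Tei}. The birational extensions which witness the failure then have a limit, which we form using Schoutens' cataproducts \cite{Sch} and control using the perturbed free resolutions of \cite{DuB}. Branches of the curve may collide in the limit, so a subintegral extension need not visibly stay subintegral. A count of multiplicities gives the contradiction nonetheless. Ultraproducts have been applied to seminormality and weak normality before, for a different purpose, in \cite{ACG}.

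\section{Preliminaries}

All rings are commutative and Noetherian. We write $\ell$ for length, $Q(A)$ for the total ring of fractions and $\rad(A)$ for the Jacobson radical. The Hilbert function of a local ring $(A,\m)$ is $j\mapsto\ell(\m^j/\m^{j+1})$. An element of $\m$ is \emph{filter-regular} if it lies in no associated prime of $A$ other than $\m$. A sequence is filter-regular if each term is filter-regular modulo the preceding ones.

Throughout, $(S,\n)$ is an excellent regular local ring of dimension $d$ with residue field $k$. The initial form of $a\in S$ in the polynomial ring $\gr_\n(S)$ is $a^*$, and the initial ideal of an ideal $I\subseteq\n$ is $I^*$. Thus $\gr_\n(S/I)=\gr_\n(S)/I^*$. We write $J\equiv I\bmod\n^N$ for $J+\n^N=I+\n^N$.

\subsection{Seminormal and weakly normal rings}
We use the following characterizations \cite{Swa,Yan}. A ring $A$ is \emph{seminormal} if it is reduced and contains every $x\in Q(A)$ with $x^2,x^3\in A$. It is \emph{weakly normal} if in addition it contains every $x\in Q(A)$ with $x^p,px\in A$ for some prime number $p$.

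From now on $\PP$ denotes one of these two properties. We let $Z(A)$ be the set of primes $P$ such that $A_P$ does not have $\PP$. The following facts are standard; see \cite{GT,Man,Kol} and the references collected in \cite{Mur}.

\begin{proposition}\label{P-facts}
A ring $A$ has $\PP$ if and only if $Z(A)=\emptyset$, and $\PP$ descends along faithfully flat maps. If $A$ is excellent, then $Z(A)$ is closed. If $A\to B$ is a regular homomorphism of excellent rings, then $Z(B)$ is the preimage of $Z(A)$.
\end{proposition}

For an excellent local ring $A$ we put $s(A)=\dim Z(A)$, with $\dim\emptyset=-1$. So $s(A)\le0$ means that $A$ has $\PP$ on its punctured spectrum.

A \emph{punctual extension} of a local ring $(A,\m)$ is a finite $A$-algebra $B$ such that $H^0_\m(B)=0$ and the map $A\to B$ has kernel and cokernel of finite length. The kernel is then $H^0_\m(A)$. We denote the length of the cokernel by $\delta(B)$.

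\begin{lemma}\label{L-punctual}
Let $(A,\m)$ be reduced on its punctured spectrum and let $B\neq0$ be a punctual extension of $A$.
\begin{itemize}
\item[(i)] We have $A_{\rm red}\subseteq B\subseteq Q(A_{\rm red})$. If $A$ is excellent, $\delta(B)$ is bounded by a constant depending only on $A$.
\item[(ii)] If $A$ is seminormal, then $\rad(B)=\m$.
\end{itemize}
\end{lemma}

\begin{proof}
The image $A/H^0_\m(A)$ of $A$ is nonzero and reduced, and a proper ideal of finite length is nilpotent. So this image is $A_{\rm red}$. If $a\in\m$ is regular on $B$, then $B\subseteq B[1/a]=A_{\rm red}[1/a]$. Hence $B/A_{\rm red}\subseteq H^0_\m(\widetilde A/A_{\rm red})$, where $\widetilde A$ is the normalization of $A_{\rm red}$. The last module has finite length when $A$ is excellent.

Part (ii) goes back to \cite{Tra}. If $y\in\rad(B)$, then $y^j\in A$ for all large $j$. If there were a largest $j\geq1$ with $y^j\notin A$, the square and cube of $y^j$ would lie in $A$, which is impossible. So $\rad(B)=\rad(B)\cap A=\m$.
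\end{proof}

\subsection{Perturbations with constant Hilbert function}
The first lemma is the usual Artin--Rees argument; compare \cite{ST,DuB}.

\begin{lemma}\label{L-thick}
Let $I\subseteq\n$ be an ideal and choose $\rho\ge 0$ with $I\cap\n^j\subseteq\n^{j-\rho}I$ for all $j\ge\rho$. Let $N>\rho$ and $J\equiv I\bmod\n^N$. Then $I^*\subseteq J^*$. If $S/J$ and $S/I$ have the same Hilbert function, then $I^*=J^*$ and
\[J\cap\n^j\subseteq I+\n^{j+N-\rho}\quad\text{for all }j\ge0.\]
\end{lemma}

\begin{proof}
Since $I\subseteq J+\n^N$, the choice of $\rho$ gives $I\cap\n^j\subseteq J+\n^{j+N-\rho}$ for all $j$. Hence $I^*\subseteq J^*$, with equality if the Hilbert functions agree. In that case let $g\in J\cap\n^j$. There is $f\in I\cap\n^j$ with $g-f\in\n^{j+1}$, and there is $g'\in J$ with $f-g'\in\n^{j+N-\rho}$. Writing $g=(g-g')+f-(f-g')$, we get
\[J\cap\n^j\subseteq (J\cap\n^{j+1})+I+\n^{j+N-\rho}.\]
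Now iterate this inclusion $N-\rho$ times.
\end{proof}

We say that ideals $I_1,I_2,\ldots$ of $S$ \emph{converge strictly} to $I\subseteq\n$ if every $S/I_\nu$ has the Hilbert function of $S/I$ and, for each $N$, we have $I_\nu\equiv I\bmod\n^N$ for $\nu\gg0$. We freely discard finitely many terms of such a sequence. We need two results of Duarte, which build on Eisenbud's work on approximations of complexes \cite{Eis}.

\begin{theorem}[{\cite[Theorem 3.6]{DuB}, \cite[Theorem A]{DuL}}]\label{T-Duarte}
Let $I_\nu$ converge strictly to $I$, and let $F$ be the minimal free resolution of $S/I$. For $\nu\gg0$ the following hold.
\begin{itemize}
\item[(i)] The module $S/I_\nu$ has a minimal free resolution $F_\nu$ with the same free modules as $F$. These resolutions can be chosen so that their matrices converge $\n$-adically to those of $F$.
\item[(ii)] $H^0_\n(S/I_\nu)\cong H^0_\n(S/I)$.
\end{itemize}
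\end{theorem}

The next lemma is a variant of the main theorem of \cite{MQS}.

\begin{lemma}\label{L-section}
If $I_\nu$ converges strictly to $I$ and $t\in\n$ is filter-regular on $S/I$, then $(I_\nu,t)$ converges strictly to $(I,t)$.
\end{lemma}

\begin{proof}
Let $(A,\m)=S/I$. By the Artin--Rees lemma there is $c\geq1$ such that $(0:_At)\cap\m^c=0$ and $tA\cap\m^{j+c}\subseteq t\m^j$ for all $j$. Therefore
\begin{equation}\label{E-order}
a\in\m^i\setminus\m^{i+1}\text{ and }i\ge c\quad\Longrightarrow\quad ta\notin\m^{i+1+c}.
\end{equation}
Let $J=I_\nu$, where $\nu$ is so large that $J\equiv I\bmod\n^N$ with $N\ge\rho+c$ and $\rho$ as in Lemma \ref{L-thick}.

We claim that $y^*\in(I,t)^*$ for every nonzero $y\in J+t\n^c$. Let $j$ be the order of $y$, and write $y=g+ta$ with $g\in J$ and $a\in\n^c$. If $a\in J+\n^j$, then $y^*\in J^*=I^*$. Otherwise, changing $a$ by an element of $J$, we may assume $a\in\n^i\setminus(J+\n^{i+1})$ with $c\le i<j$. As $I^*=J^*$, we have $a\notin I+\n^{i+1}$. Moreover $g\in J\cap\n^{i+1}\subseteq I+\n^{i+1+c}$, so $y\equiv ta$ modulo $I+\n^{i+1+c}$. By \eqref{E-order}, $j<i+1+c$. Hence $y\in(I,t)+\n^{j+1}$, proving the claim.

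Since $\gr_\n(S)$ is a domain, the claim shows that $(J,t)^*$ is contained in the ideal $((I,t)^*:\gr_\n(S)_c)$. This ideal agrees with $(I,t)^*$ in all degrees at least some $j_0$ independent of $J$. In degrees less than $N$ the ideals $(J,t)^*$ and $(I,t)^*$ agree. So $(J,t)^*\subseteq(I,t)^*$ once $N\geq j_0$. For large $N$ the reverse inclusion holds by Lemma \ref{L-thick}.
\end{proof}

\begin{lemma}\label{L-reduced}
If $I_\nu$ converges strictly to $I$ and $S/I$ is reduced on its punctured spectrum, then so is $S/I_\nu$ for $\nu\gg0$.
\end{lemma}

\begin{proof}
Let $(A,\m)=S/I$ and $H=H^0_\m(A)$. The ring $A/H$ is zero or analytically unramified. By Rees' theorem \cite{Rees} there is $c$ such that in $A/H$ the integral closure of $\m^{j+c}$ lies in $\m^j$ for all $j$. Enlarge $c$ so that $H\cap\m^c=0$. Then
\[a\in\m^i\setminus\m^{i+1}\text{ and }i\ge c\quad\Longrightarrow\quad a^2\notin\m^{2(i+1+c)}.\]
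Let $J=I_\nu\equiv I\bmod\n^N$ with $N\ge\rho+2c+2$. Suppose that $a\in\n^c\setminus J$ and $a^2\in J$. We may assume $a\in\n^i\setminus(J+\n^{i+1})$ with $i\ge c$. Lemma \ref{L-thick} gives $a\notin I+\n^{i+1}$ and $a^2\in J\cap\n^{2i}\subseteq I+\n^{2(i+1+c)}$, a contradiction. So the nilradical of $S/J$ meets $\n^c(S/J)$ trivially, and hence has finite length.
\end{proof}

\subsection{Generic hyperplane sections}
Suppose $d\ge1$ and let $x_1,\ldots,x_d$ generate $\n$. Put
\[S(X)=S[X_1,\ldots,X_d]_{\n S[X_1,\ldots,X_d]},\qquad t=X_1x_1+\cdots+X_dx_d.\]
Both $S(X)$ and $S(X)/(t)$ are excellent regular local rings. For $A=S/I$ we write $A(X)=A\otimes_SS(X)$. Extension to $S(X)$ preserves Hilbert functions, and hence strict convergence.

\begin{lemma}\label{L-generic}
Let $A=S/I$.
\begin{itemize}
\item[(i)] The element $t$ is filter-regular on $A(X)$. We have $s(A(X))=s(A)$, and $t$ does not vanish on any positive-dimensional component of $Z(A(X))$.
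\item[(ii)] If $A$ is reduced on its punctured spectrum, so are $A(X)$ and $A(X)/(t)$.
\item[(iii)] $\max\{s(A(X)/(t)),0\}=\max\{s(A)-1,0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $A\to A(X)$ is regular. The associated primes of $A(X)$ and the generic points of $Z(A(X))$ are extended from $S$, and extension preserves the dimension of a prime. Since $t\notin PS(X)$ for primes $P\neq\n$, we get (i). After inverting $x_i$, the ring $S[X_1,\ldots,X_d]/(t)$ becomes a polynomial ring over $S[1/x_i]$. So the punctured spectrum of $A(X)/(t)$ maps to that of $A$ by a regular morphism. This gives (ii). It also shows that $Z(A(X)/(t))$ and $Z(A(X))\cap V(t)$ agree off the closed point, which gives (iii).
\end{proof}

\subsection{Cataproducts}
Fix a non-principal ultrafilter on the positive integers. A statement holds for \emph{almost all} $\nu$ if it holds on a member of the ultrafilter. A sequence of non-negative integers is \emph{bounded} if it is bounded on such a member; it is then constant for almost all $\nu$.

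The \emph{cataproduct} $M_\sharp$ of $S$-modules $M_\nu$ is the quotient of $\prod_\nu M_\nu$ by the sequences $(y_\nu)$ such that, for every $j$, we have $y_\nu\in\n^jM_\nu$ for almost all $\nu$. This construction is functorial and $S$-linear, and takes algebras to algebras. Each $M_\sharp$ is a module over the cataproduct $S_\sharp$ of the constant sequence.

\begin{proposition}\label{P-cata}
The ring $S_\sharp$ is a complete regular local ring of dimension $d$ with maximal ideal $\n S_\sharp$, and $S\to S_\sharp$ is faithfully flat and regular. If the modules $M_\nu$ have a bounded number of generators, then $M_\sharp$ is finitely generated, and:
\begin{itemize}
\item[(i)] exact sequences $M'_\nu\to M_\nu\to M''_\nu\to0$ give an exact sequence $M'_\sharp\to M_\sharp\to M''_\sharp\to0$;
\item[(ii)] if $\ell(M_\nu)=l$ for almost all $\nu$, then $\ell(M_\sharp)=l$.
\end{itemize}
\end{proposition}

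\begin{proof}
The assertions on $S_\sharp$ are proved in \cite{Sch}; the regularity of $S\to S_\sharp$ uses that $S$ is excellent. Cataproducts preserve surjections, so $M_\sharp$ is finitely generated. In (i), the kernel of $M_\sharp\to M''_\sharp$ lies in the sum of $\n^jM_\sharp$ and the image of $M'_\sharp$ for every $j$, and Krull's intersection theorem applies. In (ii), $M_\sharp$ is the ordinary ultraproduct, and composition series of the $M_\nu$ give one of $M_\sharp$.
\end{proof}

\section{Seminormality and weak normality under small perturbations}

Until Proposition \ref{P-sequences} we fix ideals $I_\nu$ of $S$ converging strictly to $I$, and we put $A=S/I$ and $A_\nu=S/I_\nu$. The cataproduct of the $A_\nu$ is
\[A_\sharp=S_\sharp/IS_\sharp,\]
because the two quotients of $S_\sharp$ agree modulo every power of $\n$. The map $A\to A_\sharp$ is regular, and the closed point is the only prime over the closed point. So if $A$ is reduced or has $\PP$, either everywhere or on its punctured spectrum, the same is true of $A_\sharp$.

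We first show that punctual extensions have limits. The point is that no torsion appears.

\begin{proposition}\label{P-limit}
Let $B_\nu$ be punctual extensions of $A_\nu$ with $\delta(B_\nu)$ bounded, and let $G_\nu$ be the minimal $S$-free resolution of $B_\nu$. Then the ranks in $G_\nu$ are bounded, $G_\sharp$ is a free resolution of $B_\sharp$, and $B_\sharp$ is a punctual extension of $A_\sharp$ with $\delta(B_\sharp)=\delta(B_\nu)$ for almost all $\nu$.
\end{proposition}

\begin{proof}
We may assume $B_\nu\ne0$ for almost all $\nu$. By Theorem \ref{T-Duarte}(ii), there is $b$ such that the kernel and cokernel of $\varphi_\nu\colon A_\nu\to B_\nu$ have length at most $b$ for almost all $\nu$. The $i$-th Betti number of a module of length at most $b$ is at most $b\binom di$. Together with Theorem \ref{T-Duarte}(i), this bounds the ranks in $G_\nu$. Since $\depth B_\nu\ge1$, the complex $G_\nu$ has length at most $d-1$. Thus $G_\sharp$ is a complex of finite free $S_\sharp$-modules of length at most $d-1$. By Proposition \ref{P-cata}, $H_0(G_\sharp)=B_\sharp$ and the cokernel of $\varphi_\sharp$ has the stated length.

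Let $\xi=\xi_1\xi_2$ with $\xi_1,\xi_2\in\n^b$. Define $\psi_\nu\colon B_\nu\to A_\nu$ by $\psi_\nu(y)=\xi_1a$, where $\varphi_\nu(a)=\xi_2y$. This map is well defined and linear, and both of its composites with $\varphi_\nu$ are multiplication by $\xi$. In particular $\xi$ kills $\ker\varphi_\sharp$, which therefore has finite length.

Lift $\varphi_\nu$ and $\psi_\nu$ to maps between $G_\nu$ and the resolution $F_\nu$ of Theorem \ref{T-Duarte}, and choose a homotopy between $\varphi_\nu\psi_\nu$ and $\xi$. Passing to cataproducts, we see that multiplication by $\xi$ on $H_i(G_\sharp)$ factors through $H_i(F_\sharp)$. But $F_\sharp=F\otimes_SS_\sharp$ is acyclic. So $H_i(G_\sharp)$ has finite length for $i>0$, and $G_\sharp$ is acyclic by the acyclicity lemma \cite[Lemme 1.8]{PS}. Hence $B_\sharp$ has projective dimension at most $d-1$, that is, $H^0_\n(B_\sharp)=0$.
\end{proof}

When $A$ is reduced on its punctured spectrum, the boundedness hypothesis is automatic.

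\begin{proposition}\label{P-bounded}
Suppose that $A$ is reduced on its punctured spectrum. For any punctual extensions $B_\nu$ of $A_\nu$, the sequence $\delta(B_\nu)$ is bounded.
\end{proposition}

\begin{proof}
By Lemma \ref{L-punctual} there is $b$ with $\delta(B)\le b$ for every punctual extension $B$ of $A_\sharp$. Suppose $\delta(B_\nu)>b$ for almost all $\nu$. For these $\nu$, let $C_\nu\subsetneq B_\nu$ be an $A_\nu$-subalgebra maximal among those with $\delta(C_\nu)\le b$. As in the Grauert--Remmert normalization procedure, put $\mathfrak r=\rad(C_\nu)$ and
\[C'_\nu=\{y\in B_\nu : \mathfrak ry\subseteq C_\nu\}.\]
We have $\mathfrak rC'_\nu\subseteq\mathfrak rB_\nu\cap C_\nu=\mathfrak r$ by lying over, so $C'_\nu$ is a subalgebra. The quotient $C'_\nu/C_\nu$ is the socle of the $C_\nu$-module $B_\nu/C_\nu$, so it is nonzero. By maximality, $\delta(C'_\nu)>b$. On the other hand $\Hom_S(k,B_\nu)=0$, and so
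\[C'_\nu/C_\nu\subseteq\Hom_S(k,B_\nu/C_\nu)\hookrightarrow\Ext^1_S(k,C_\nu)\cong\Tor^S_{d-1}(k,C_\nu).\]
The last space has bounded dimension by Proposition \ref{P-limit}. So $\delta(C'_\nu)$ is bounded. By the same proposition, $C'_\sharp$ is a punctual extension of $A_\sharp$ with $\delta(C'_\sharp)>b$, a contradiction.
\end{proof}

We can now rule out a failure of $\PP$ at the closed point alone.

\begin{proposition}\label{P-point}
If $s(A_\nu)=0$ for all $\nu$, then $s(A)\ge0$.
\end{proposition}

\begin{proof}
Suppose that $A$ has $\PP$. If $A$ were a field, so would be the $A_\nu$, as they have the same Hilbert function. Thus $\depth A>0$, and $\depth A_\nu>0$ for $\nu\gg0$ by Theorem \ref{T-Duarte}. These $A_\nu$ are then reduced. Choose $y_\nu\in Q(A_\nu)\setminus A_\nu$ such that either $y_\nu^2,y_\nu^3\in A_\nu$, or $\PP$ is weak normality and $y_\nu^p,py_\nu\in A_\nu$ for a prime $p$. In the second case $p$ is not a unit, so it is the characteristic of $k$. The same case occurs for almost all $\nu$.

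Since $A_\nu$ has $\PP$ on its punctured spectrum, $B_\nu=A_\nu[y_\nu]$ is a punctual extension. By Proposition \ref{P-bounded}, $\n^bB_\nu\subseteq A_\nu$ for some $b$ and almost all $\nu$. Hence the class $y\in B_\sharp$ of $(y_\nu)$ is not in $A_\sharp$. By Proposition \ref{P-limit} and Lemma \ref{L-punctual}, $A_\sharp\subseteq B_\sharp\subseteq Q(A_\sharp)$. As $y^2,y^3\in A_\sharp$, or $y^p,py\in A_\sharp$ respectively, the ring $A_\sharp$ does not have $\PP$. This is a contradiction.
\end{proof}

The main step is the case where $\PP$ fails along a curve.

\begin{proposition}\label{P-curve}
If $s(A_\nu)=1$ for all $\nu$, then $s(A)\ge1$.
\end{proposition}

\begin{proof}
Suppose that $s(A)\le0$. Replace $S$ by $S(X)$. By Lemmas \ref{L-reduced} and \ref{L-generic} we may assume that there is $t\in\n\setminus\n^2$ such that:
\begin{itemize}
\item[(a)] $t$ is filter-regular on $A$ and on every $A_\nu$;
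\item[(b)] $A$, $A/tA$ and every $A_\nu$ are reduced on their punctured spectra;
\item[(c)] for each $\nu$ there is a prime $P_\nu\in Z(A_\nu)$ with $\dim A_\nu/P_\nu=1$ and $t\notin P_\nu$.
\end{itemize}
By Lemma \ref{L-section}, Propositions \ref{P-limit} and \ref{P-bounded} also apply to the rings $A_\nu/tA_\nu$, viewed as quotients of the regular ring $S/(t)$.

\smallskip
\emph{Step 1: an extension at $P_\nu$.} Fix $\nu$ and let $(O,\p,\kappa)$ be the localization of $A_\nu$ at $P_\nu$. It is reduced, it is not a field, and $Z(O)=\{\p\}$. We claim that there is a punctual extension $O'=O[x]\neq O$ with $\p O'=\p$ which is of one of two types:
\begin{itemize}
\item[(I)] $O'/\p\cong\kappa[\varepsilon]/(\varepsilon^2)$;
\item[(II)] $\PP$ is weak normality, $\kappa$ has characteristic $p>0$, and the $p$-th power of every element of $O'/\p$ lies in $\kappa$.
\end{itemize}

If $O$ is not seminormal, take $y\in Q(O)\setminus O$ with $y^2,y^3\in O$. The module $(O+Oy)/O$ has finite length, so some multiple $x=ay$, with $a\in O$, gives a nonzero element of its socle. Then $x^2,x^3\in O$. We have $x^2\in\p$, since otherwise $x=x^3/x^2\in O$. Also $\p x\subseteq\p O[x]\cap O=\p$. So $O[x]$ is of type (I).

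If $O$ is seminormal, then $\PP$ is weak normality, and there is $x\in Q(O)\setminus O$ with $x^p,px\in O$ for a prime $p$. Necessarily $p\in\p$. The extension $O[x]$ is punctual, and $\p$ is an ideal of it by Lemma \ref{L-punctual}(ii). So it is of type (II). Here $p$ is the characteristic of $k$, and thus does not depend on $\nu$.

\smallskip
\emph{Step 2: an extension of depth two.} Let $A_\nu^+$ and $A_\nu^-$ be the quotients of $A_\nu$ by the intersection of its minimal primes of dimension at least two, and of dimension one, respectively. The second ring may be zero. By (b), the map $A_\nu\to A_\nu^+\times A_\nu^-$ is an isomorphism on the punctured spectrum. As $P_\nu$ is not minimal, $O$ is a localization of $A_\nu^+$.

Let $\widetilde A_\nu$ be the normalization of $A_\nu^+$. It is finite over $A_\nu^+$. Its maximal ideals have height at least two, because $A_\nu$ is universally catenary. Hence $\depth_S\widetilde A_\nu\ge2$. The functor $H^0_{P_\nu}$ commutes with localization, so after multiplying $x$ by a unit of $O$ we may assume that $x\in\widetilde A_\nu$ and $P_\nu^jx\subseteq A_\nu^+$ for some $j$. Define subalgebras $A'_\nu\subseteq L_\nu$ of $\widetilde A_\nu$ by
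\[A'_\nu=\bigcup_j\big(A_\nu^+:_{\widetilde A_\nu}\n^j\big),\qquad L_\nu=\bigcup_j\big(A_\nu^+[x]:_{\widetilde A_\nu}\n^j\big).\]
Since $\widetilde A_\nu/L_\nu$ has no $\n$-torsion, $\depth_SL_\nu\ge2$. The localization of $L_\nu$ at $P_\nu$ is $O'$, and at every other non-maximal prime $L_\nu$ agrees with $A_\nu^+$.

Put
\[D_\nu=A_\nu/P_\nu,\qquad W_\nu=L_\nu/A'_\nu,\qquad m_\nu=\ell(D_\nu/tD_\nu)\geq1.\]
The module $W_\nu$ is supported on $V(P_\nu)$ and has no $\n$-torsion, so it embeds in its localization $O'/O$ at $P_\nu$. It is therefore a nonzero torsion-free $D_\nu$-module.

\smallskip
\emph{Step 3: bounds.} The algebra $A'_\nu\times A_\nu^-$ is a punctual extension of $A_\nu$. By Proposition \ref{P-bounded} there is $b$ such that
\begin{equation}\label{E-saturation}
t^bA'_\nu\subseteq A_\nu^+\quad\text{for almost all }\nu.
\end{equation}
By (a), $t$ is regular on $L_\nu$, so $L_\nu/tL_\nu$ has positive depth. By (a) and (c), the map $A_\nu\to L_\nu$ is an isomorphism at every non-maximal prime containing $t$. So $L_\nu/tL_\nu$ is a punctual extension of $A_\nu/tA_\nu$, and $\delta(L_\nu/tL_\nu)$ is bounded by Proposition \ref{P-bounded}. In particular the number of generators of $L_\nu$ is bounded. Moreover
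\[m_\nu\cdot\operatorname{rank}_{D_\nu}W_\nu=\ell(W_\nu/tW_\nu)\le\delta(L_\nu/tL_\nu).\]
Hence, for almost all $\nu$, the integer $m_\nu$ equals a constant $m$, the rank of $W_\nu$ is constant, and the type in Step 1 is the same.

For a finitely generated $S_\sharp$-module $M$ with $\ell(M/tM)<\infty$, put
\begin{equation}\label{E-mult}
e(M)=\lim_{j\to\infty}\frac{\ell(M/t^jM)}j=\sum_\q\ell(M_\q)\,\ell\big(S_\sharp/(\q,t)\big).
\end{equation}
The sum runs over the primes $\q\in\Supp M$ with $\dim S_\sharp/\q=1$, and the second equality is the associativity formula. If $M_\nu$ are finitely generated torsion-free $D_\nu$-modules of constant rank $r$, then $\ell(M_\nu/t^jM_\nu)=jrm$ for almost all $\nu$. Proposition \ref{P-cata} then gives
\begin{equation}\label{E-rank}
e(M_\sharp)=rm.
\end{equation}

\smallskip
\emph{Step 4: the limit.} Let $G_\nu$ be the minimal $S$-free resolution of $L_\nu$. Then $G_\nu/tG_\nu$ is the minimal $S/(t)$-free resolution of $L_\nu/tL_\nu$. By Proposition \ref{P-limit}, the complex $G_\sharp/tG_\sharp$ is acyclic and $L_\sharp/tL_\sharp$ is a punctual extension of $A_\sharp/tA_\sharp$. The vanishing of $H_1(G_\sharp/tG_\sharp)$ shows that $t$ is regular on $L_\sharp=H_0(G_\sharp)$. So $\depth L_\sharp\ge2$.

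Let $K$ and $C$ be the kernel and cokernel of $A_\sharp\to L_\sharp$. Then $C/tC$ has finite length. Since $t$ is regular on $A_\sharp/K\subseteq L_\sharp$, the module $K/tK$ embeds in the kernel of $A_\sharp/tA_\sharp\to L_\sharp/tL_\sharp$, and so it has finite length too. Thus $K$ and $C$ have dimension at most one.

Let $\q\in\Supp L_\sharp$ be a prime of $S_\sharp$ of dimension one. It is not associated to $L_\sharp$, because $\depth L_\sharp\ge2$. We conclude:
\begin{equation}\label{E-key}
(L_\sharp)_\q\text{ is a nonzero punctual extension of }(A_\sharp)_\q,\text{ and }(A_\sharp)_\q\text{ has }\PP.
\end{equation}

\smallskip
\emph{Step 5: type} (I) \emph{is impossible.} Let $T_\nu$ be the image of $L_\nu$ in $O'/\p=\kappa[\varepsilon]/(\varepsilon^2)$, and let $E_\nu$ be the image of $T_\nu$ in $\kappa$. These are finite torsion-free $D_\nu$-algebras of ranks $2$ and $1$. By \eqref{E-rank},
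\[e(T_\sharp)=2m,\qquad e(D_\sharp)=e(E_\sharp)=m.\]
The surjections $T_\nu\to E_\nu$ have kernels of square zero. By Proposition \ref{P-cata}(i), so does the surjection $T_\sharp\to E_\sharp$.

Let $\q\in\Supp T_\sharp$ be a prime of dimension one; such primes exist as $e(T_\sharp)>0$. The Artinian ring $T=(T_\sharp)_\q$ is a quotient of the semilocal ring $(L_\sharp)_\q$. So $\rad(T)$ is the image of $\rad((L_\sharp)_\q)$, which is the maximal ideal of $(A_\sharp)_\q$ by \eqref{E-key} and Lemma \ref{L-punctual}(ii). The map $(A_\sharp)_\q\to T$ factors through its quotient $(D_\sharp)_\q$, and therefore
\[\ell(\rad(T))\le\ell((D_\sharp)_\q)-1,\]
all lengths being taken over $(S_\sharp)_\q$. Also $T/\rad(T)$ is a quotient of $(E_\sharp)_\q$. Hence
\[\ell((T_\sharp)_\q)<\ell((D_\sharp)_\q)+\ell((E_\sharp)_\q).\]
Summing over $\q$ with the weights of \eqref{E-mult}, we get $2m<m+m$, which is absurd.

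\smallskip
\emph{Step 6: type} (II) \emph{is impossible.} For $y\in L_\nu$, the elements $y^p$ and $py$ lie in $O$ after localizing at $P_\nu$. Since $W_\nu$ embeds in $O'/O$, they lie in $A'_\nu$. By \eqref{E-saturation}, it follows that $t^by^p$ and $t^bpy$ lie in the image of $A_\sharp$ for every $y\in L_\sharp$.

By \eqref{E-rank}, there is a prime $\q\in\Supp W_\sharp$ of dimension one. It does not contain $t$, because $W_\sharp/tW_\sharp$ has finite length. So $y^p,py\in(A_\sharp)_\q$ for all $y\in L_\sharp$. By \eqref{E-key}, Lemma \ref{L-punctual}(i) and weak normality, $(L_\sharp)_\q=(A_\sharp)_\q$. But $W_\sharp$ is a quotient of $C$, so $(W_\sharp)_\q=0$. This contradiction finishes the proof.
\end{proof}

\begin{proposition}\label{P-sequences}
We have $s(A_\nu)\le s(A)$ for $\nu\gg0$.
\end{proposition}

\begin{proof}
Otherwise, after passing to a subsequence, $s(A_\nu)=\sigma>s(A)$ for all $\nu$ and some $\sigma\ge0$. Choose such a counterexample, over any $S$, with $\sigma$ minimal. By Propositions \ref{P-point} and \ref{P-curve}, $\sigma\ge2$. By Lemma \ref{L-section}, the ideals of $S(X)/(t)$ defining $A_\nu(X)/(t)$ converge strictly to the ideal defining $A(X)/(t)$. By Lemma \ref{L-generic}(iii),
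\[s(A_\nu(X)/(t))=\sigma-1>\max\{s(A)-1,0\}\ge s(A(X)/(t)).\]
This contradicts the minimality of $\sigma$.
\end{proof}

We now deduce the results stated in the introduction.

\begin{theorem}\label{T-main}
Let $(A,\m_A)$ be a complete Noetherian local ring. There is $N>0$ such that $s(B)\le s(A)$ for every complete Noetherian local ring $(B,\m_B)$ which has the Hilbert function of $A$ and satisfies $B/\m_B^N\cong A/\m_A^N$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the residue field of $A$ if it has characteristic zero, and a Cohen ring of the residue field otherwise. By Cohen's structure theorem, $A=S/I$ with $S=\Lambda[[z_1,\ldots,z_e]]$.

Let $B$ be as in the statement, with $N\ge2$. The ring $\Lambda$ is formally smooth over $\mathbb Q$ or $\mathbb Z_{(p)}$, respectively \cite[\S\S28--29]{Mat}. So the surjection $S\to A/\m_A^N\cong B/\m_B^N$ lifts to a local homomorphism $S\to B$. This lift is surjective because $N\ge2$, and its kernel $J$ satisfies $J+\n^N=I+\n^N$.

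If no $N$ had the required property, we would obtain in this way ideals $I_\nu$ converging strictly to $I$ with $s(S/I_\nu)>s(S/I)$ for all $\nu$. This contradicts Proposition \ref{P-sequences}.
\end{proof}

\begin{corollary}\label{C-ideals}
Let $(R,\m)$ be a Noetherian local ring and $I\subseteq\m$ an ideal. There is $N>0$ such that the following hold for every ideal $J\equiv I\bmod\m^N$ for which $R/J$ has the Hilbert function of $R/I$.
\begin{itemize}
\item[(i)] If the completion of $R/I$ has $\PP$, then so do $R/J$ and its completion.
\item[(ii)] If $R$ is excellent, then $s(R/J)\le s(R/I)$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{T-main} to the completions of $R/I$ and $R/J$. By Proposition \ref{P-facts}, $\PP$ descends from the completion, and completing an excellent local ring does not change $s$.
\end{proof}

\begin{corollary}\label{C-sequences}
Let $(R,\m)$ be an excellent local ring and $f_1,\ldots,f_r\in\m$ a filter-regular sequence. There is $N>0$ such that
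\[s\big(R/(f_1+\epsilon_1,\ldots,f_r+\epsilon_r)\big)\le s\big(R/(f_1,\ldots,f_r)\big)\]
for all $\epsilon_1,\ldots,\epsilon_r\in\m^N$. In particular, if $R/(f_1,\ldots,f_r)$ has $\PP$, then so do all these perturbations, and Question \ref{question} has a positive answer.
\end{corollary}

\begin{proof}
By the main theorem of \cite{MQS}, the two quotients have the same Hilbert function when $N$ is large. Now apply Corollary \ref{C-ideals}(ii).
\end{proof}

\begin{remark}
The proof gives no explicit value for $N$. The inequality can be strict: the ring $\mathbb C[[x,y,z]]/(y^2-x^3)$ fails to be seminormal along a line, while $\mathbb C[[x,y,z]]/(y^2-x^3-z^N)$ is normal for every $N\geq1$.
\end{remark}

Finally, the condition on Hilbert functions in Corollary \ref{C-ideals} cannot be replaced by asking that $R/J$ be reduced and of the same dimension as $R/I$.

\begin{example}
Let $k$ be a field, $R=k[[x,y,z,w]]/\big((x,y)\cap(z,w)\big)$ and $I=0$. Then $R$ consists of the pairs $(f,g)\in k[[x,y]]\times k[[z,w]]$ with $f(0)=g(0)$, and it follows directly from the definition that $R$ is weakly normal. For $N\ge2$ let $J=(x^N-y^{N+1})\subseteq\m^N$. The ring $R/J$ consists of the pairs in $k[[u^N,u^{N+1}]]\times k[[z,w]]$ with equal constant terms, so it is reduced of dimension two. The largest integer outside the semigroup generated by $N$ and $N+1$ is $\gamma=N^2-N-1$. Hence $(u^\gamma,0)$ is not in $R/J$, although its square and cube are. So $R/J$ is not seminormal.
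\end{example}

\begin{thebibliography}{99}

\bibitem{ACG} C.~Adams, F.~Cantor, A.~Gashi, S.~Mujevic, S.~Park, A.~Simpson and J.~Zomback, \emph{Uniform arithmetic in local rings via ultraproducts}, arXiv:2312.17391.

\bibitem{AB} A.~Andreotti and E.~Bombieri, \emph{Sugli omeomorfismi delle variet\`a algebriche}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{23} (1969).

\bibitem{BEH} A.~Bauman, H.~Ellers, G.~Hu, T.~Murayama, S.~Nair and Y.~Wang, \emph{Variants of normality and steadfastness deform}, arXiv:2202.00163.

\bibitem{BF} J.~Bingener and H.~Flenner, \emph{On the fibers of analytic mappings}, in: Complex analysis and geometry, Plenum, New York, 1993.

\bibitem{DS} A.~De Stefani and I.~Smirnov, \emph{Stability and deformation of F-singularities}, arXiv:2002.00242.

\bibitem{DuB} L.~Duarte, \emph{Betti numbers under small perturbations}, J. Algebra \textbf{594} (2022).

\bibitem{DuL} L.~Duarte, \emph{Local cohomology under small perturbations}, arXiv preprint, 2022.

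\bibitem{Eis} D.~Eisenbud, \emph{Adic approximations of complexes, and multilinear algebra}, Nagoya Math. J. \textbf{54} (1974).

\bibitem{GT} S.~Greco and C.~Traverso, \emph{On seminormal schemes}, Compositio Math. \textbf{40} (1980).

\bibitem{Hei} R.~C.~Heitmann, \emph{Lifting seminormality}, Michigan Math. J. \textbf{57} (2008).

\bibitem{Kol} J.~Koll\'ar, \emph{Variants of normality for Noetherian schemes}, Pure Appl. Math. Q. \textbf{12} (2016).

\bibitem{MQS} L.~Ma, P.~H.~Quy and I.~Smirnov, \emph{Filter regular sequence under small perturbations}, Math. Ann. \textbf{378} (2020).

\bibitem{Man} M.~Manaresi, \emph{Some properties of weakly normal varieties}, Nagoya Math. J. \textbf{77} (1980).

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mur} T.~Murayama, \emph{A uniform treatment of Grothendieck's localization problem}, Compos. Math. \textbf{158} (2022).

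\bibitem{NNQ} Hong Duc Nguyen, Hop D.~Nguyen and P.~H.~Quy, \emph{On the perturbations of Noetherian local domains}, arXiv:2411.19011.

\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem{Rees} D.~Rees, \emph{A note on analytically unramified local rings}, J. London Math. Soc. \textbf{36} (1961).

\bibitem{Sam} P.~Samuel, \emph{Alg\'ebricit\'e de certains points singuliers alg\'ebro\"{\i}des}, J. Math. Pures Appl. (9) \textbf{35} (1956).

\bibitem{Sch} H.~Schoutens, \emph{Dimension and singularity theory for local rings of finite embedding dimension}, J. Algebra \textbf{386} (2013); arXiv:0809.5267.

\bibitem{ST} V.~Srinivas and V.~Trivedi, \emph{The invariance of Hilbert functions of quotients under small perturbations}, J. Algebra \textbf{186} (1996).

\bibitem{Swa} R.~G.~Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980).

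\bibitem{Tei} B.~Teissier, \emph{R\'esolution simultan\'ee I}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem{Tra} C.~Traverso, \emph{Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{24} (1970).

\bibitem{Yan} H.~Yanagihara, \emph{Some results on weakly normal ring extensions}, J. Math. Soc. Japan \textbf{35} (1983).

\end{thebibliography}

\end{document}
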